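\documentclass[a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\DeclarePairedDelimiter{\Trunc}{\lVert}{\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ptdto}{\to_{\pt}}
\newcommand{\One}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\north}{\mathrm N}
\newcommand{\south}{\mathrm S}
\newcommand{\merid}{\mathrm m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}

\newtheorem{theorem}{Theorem}[section]
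\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Epimorphisms and the plus principle]
{Epimorphisms and the Independence\\ of the Plus Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an $\infty$-topos with a simply connected acyclic object that is
not contractible. This settles a question raised by Hoyois and by Buchholtz,
de~Jong and Rijke: the plus principle is independent of homotopy type theory
(HoTT), even with strong choice axioms. Without any axiom, we strengthen the
characterization of epimorphisms as acyclic maps and prove the Blakers--Massey
theorem for them. Finally, we construct the modality of acyclic maps from the
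plus principle and either propositional resizing or dependent choice, and show
that neither inclusion between its expected modal types and the hypoabelian
types is provable in HoTT.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of homotopy type theory (HoTT)~\cite{HoTT} hold in every
Grothendieck $\infty$-topos~\cite{Shu}. The price of this generality is that
Whitehead's principle is unavailable: an infinitely connected type need not be
contractible. When a classical argument ends with Whitehead's theorem, one has
to ask whether a better argument exists or whether the statement can really
fail. This paper answers that question for the theory of epimorphisms.

A map $f:A\to B$ is an \emph{epimorphism} if precomposition
\[
  f^*:(B\to Z)\longrightarrow(A\to Z)
\]
is an embedding for all types $Z$. Buchholtz, de~Jong and Rijke~\cite{BJR}
proved that this happens exactly when the fibers of $f$ are \emph{acyclic},
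meaning that their suspensions are contractible. Ten of their further results
assume the \emph{plus principle}:
\begin{equation}\tag{PP}
  \text{a type that is simply connected and acyclic is contractible.}
\end{equation}
We show that five of the ten are theorems of HoTT, that the other five are
equivalent to PP, and that PP cannot be proved.

\subsection*{Commutators and spheres}

The counterexample is a variation on a familiar acyclic space. Map a circle to
a wedge of two circles by the commutator, do the same to each of these two
circles, and continue. Every map in this sequence becomes null after
suspension, so the colimit is acyclic. Its fundamental group is nontrivial,
because iterated commutators of distinct free generators do not vanish.

Now replace the circles by $3$-spheres. A point of $S^2$ determines a loop in
$S^3$, and taking the commutator with such a loop in the second summand gives
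a map $S^3\to S^3\vee S^3$. So every sequence $x:\N\to S^2$ yields an acyclic
colimit $X(x)$, which is now simply connected. Any finite number of the $x_i$
can be moved to the base point, but in a higher topos we may be unable to move
all of them at once. For a generic sequence, the $k$th iterated commutator is
detected in the top homology of $(S^2)^{2^k}$, and it survives to the colimit.

\subsection*{Related work}

Acyclic maps of spaces were studied as a modality by Raptis~\cite{Rap}, who
proved their Blakers--Massey theorem. Hoyois~\cite{Hoy} constructed the
modality in any $\infty$-topos by an external accessibility argument. The
question whether PP holds in all $\infty$-topoi comes from
\cite[Rem.~4]{Hoy} and is left open in \cite[Sec.~4]{BJR}. The principle
follows from Whitehead's, and Anel showed that it also holds in parametrized
spectra, where Whitehead's principle fails~\cite[Rem.~4.3]{BJR}. We know of no
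earlier model in which PP fails.

Several of our ingredients are borrowed. Telescopes of commutators were used by
Berrick and Casacuberta~\cite{BC} to present the plus construction of spaces
as a nullification, and Theorem~\ref{thm:dc} adapts their argument. Deducing
acyclicity from Eckmann--Hilton is the method of \cite[Sec.~7]{BJR}. Infinite
products are a standard source of failures of hypercompleteness and Postnikov
completeness; see \cite[Sec.~6.5.4]{HTT} and, for products of spheres,
\cite[Sec.~2.3]{Hai}. We verify choice axioms in the way that Anel and
Barton~\cite{AB} do for parametrized spectra.

\subsection{Outline}

\begin{itemize}
\item Section~\ref{sec:epi} strengthens the characterization of epimorphisms:
  it is enough that each $f^*$ be truncated at some level
  (Theorem~\ref{thm:epi}). We also remove PP from the Blakers--Massey theorem
  for acyclic maps (Theorem~\ref{thm:bm}).
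\item Section~\ref{sec:pp} lists equivalent forms of PP and constructs the
  types $X(x)$.
\item Section~\ref{sec:models} contains our main result: PP fails in an
  $\infty$-topos (Theorem~\ref{thm:counter}), and is independent of HoTT with
  choice (Theorem~\ref{thm:indep}).
\item Section~\ref{sec:modality} gives two constructions of the acyclic
  modality (Theorems~\ref{thm:resizing} and~\ref{thm:dc}). It was proposed in
  \cite[Sec.~5]{BJR} that its right class should consist of the hypoabelian
  maps. We prove this from PP and dependent choice, and show that neither
  hypothesis can be dropped (Corollary~\ref{cor:sharp}).
\end{itemize}

\subsection{Foundations and preliminaries}

Our notation follows \cite{HoTT}. We use univalence, pushouts and truncations,
and in Theorem~\ref{thm:dc} also nullification~\cite[Sec.~2]{RSS}. The
suspension $\Sigma A$ has poles $\north,\south$ and meridians $\merid_a$. We
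put $[p,q]\defeq p\cdot q\cdot p^{-1}\cdot q^{-1}$. A type $Z$ is
\emph{$A$-null} if $\const:Z\to(A\to Z)$ is an equivalence. Thus $\const$ is an
embedding exactly when the identity types of $Z$ are $A$-null.

We use the following results of \cite{BJR}, none of which assumes PP.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A map $f:A\to B$ is an epimorphism if and only if it is
  acyclic, that is, has acyclic fibers. Such maps are closed under composition
  and pushout. The fiber at $b$ of the codiagonal $\nabla f:B+_AB\to B$ is
  $\Sigma\fib_f(b)$ (2.8, 2.9, 2.11, 2.15).
\item\label{F2} A type $A$ is acyclic if and only if all identity types of all
  types are $A$-null (2.10).
\item\label{F3} If $A$ or $\Sigma A$ is acyclic, then $A$ is connected. A
  simply connected acyclic type is infinitely connected (3.17, 3.28, 4.2).
\item\label{F4} For pointed types, $A*B\simeq\Sigma(A\wedge B)$ (2.22).
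\item\label{F5} A simply connected $n$-type is $A$-null for every acyclic $A$
  (a case of 5.6).
\end{enumerate}

The following principles are assumed only where named.
\begin{itemize}
\item WP: infinitely connected types are contractible.
\item AC: every surjection between sets merely has a section. This is the
  axiom of choice of \cite[Sec.~3.8]{HoTT}, and it implies excluded middle.
\item AC$_\infty$: every surjection from a type to a set merely has a section.
\item DC: for every tower $\cdots\to A_1\to A_0$ of surjections between
  arbitrary types, the projection $\lim_kA_k\to A_0$ is surjective.
\end{itemize}
Models are built in classical mathematics. To pass from them to statements
about provability we use the interpretation of HoTT, with propositional
resizing, in Grothendieck $\infty$-topoi~\cite{Shu}, and so we assume enough
inaccessible cardinals.

\section{Epimorphisms and iterated suspensions}\label{sec:epi}

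If $\Sigma A$ is acyclic, then it is simply connected by \ref{F3}, so PP would
make it contractible. We prove this instance of PP outright, by constructing a
multiplication on $\Sigma A$. By an \emph{H-space} we mean a pointed type $Y$
with a map $\mu:Y\times Y\to Y$ and homotopies $\mu(\pt,y)=y$ and
$\mu(y,\pt)=y$.

\begin{lemma}\label{lem:H}
An acyclic H-space is contractible.
\end{lemma}
\begin{proof}
Such an H-space $Y$ is connected, so each $\mu(y,-)$ is an equivalence. As in
the Hopf construction, there is a family over $\Sigma Y$ with fiber $Y$ at both
poles and with transport $\mu(y,-)$ along $\merid_y$. Contractibility of
$\Sigma Y$ gives $\prod_y(\merid_y=\merid_\pt)$. Hence
$y=\mu(y,\pt)=\mu(\pt,\pt)=\pt$ for all $y:Y$.
\end{proof}

\begin{theorem}\label{thm:susp}
An acyclic suspension is contractible. Consequently, for every $n\ge1$, the
type $\Sigma^nA$ is contractible if and only if $A$ is acyclic.
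\end{theorem}
\begin{proof}
Let $Y\defeq\Sigma A$ be acyclic. Then $A$ is connected by \ref{F3}, and as our
goal is a proposition we may fix $a_0:A$.

The type $T\defeq(\south=_Y\south)$ is $\Sigma A$-null by \ref{F2}. The map
$T\to(\Sigma A\to T)$ is the total map of the family
$\const:(t=t')\to(A\to t=t')$ indexed by $t,t':T$. So these maps are
equivalences, and $\const:T\to(A\to T)$ is an embedding. For $p:\north=\north$,
the type
\[
  D(p)\defeq\sum_{q:T}\,\prod_{a:A}\,(\merid_a^{-1}\cdot p\cdot\merid_a=q)
\]
is equivalent to a fiber of this embedding, so it is a proposition. It holds
for $p=\refl$. Put $\sigma(b)\defeq\merid_b\cdot\merid_{a_0}^{-1}$. Since
$\sigma(a_0)=\refl$ and $A$ is connected, we obtain $\prod_{b:A}D(\sigma(b))$.

By suspension induction, an element of $D(p)$ extends $p$ to an element of
$\prod_{y:Y}(y=y)$. So we have a family $H_b:\prod_{y:Y}(y=y)$ with
$H_b(\north)=\sigma(b)$. Define $\mu(-,y):Y\to Y$ by sending both poles to $y$
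and $\merid_b$ to $H_b(y)$. Then $\mu(\north,y)=y$. Also $\mu(-,\north)$ is
homotopic to the identity: use $\refl$ at $\north$, use $\merid_{a_0}$ at
$\south$, and use $\sigma(b)\cdot\merid_{a_0}=\merid_b$ on meridians. Thus $Y$
is an H-space, and Lemma~\ref{lem:H} applies.

It follows that for $n\ge2$, if $\Sigma^nA$ is contractible, then so is
$\Sigma^{n-1}A$. This gives the second claim.
\end{proof}

Write $\nabla^nf:A_n\to B$ for the $n$-fold iterated codiagonal of $f:A\to B$.

\begin{theorem}[Characterization of epimorphisms]\label{thm:epi}
For $f:A\to B$ the following are equivalent:
\begin{enumerate}
\item $f$ is an epimorphism;
\item for every type $Z$ there merely exists $k$ such that
  $f^*:(B\to Z)\to(A\to Z)$ is $k$-truncated;
\item there merely exists $n\ge1$ such that $\nabla^nf$ is an equivalence;
\item for every $b:B$ there merely exists $n\ge1$ such that
  $\Sigma^n\fib_f(b)$ is contractible.
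\end{enumerate}
\end{theorem}
\begin{proof}
For (i)$\Rightarrow$(ii) take $k=-1$. The implications
(iii)$\Rightarrow$(iv)$\Rightarrow$(i) follow from \ref{F1} and
Theorem~\ref{thm:susp}.

Assume (ii) and apply it to $Z\defeq\sum_{n:\N}A_n$. We get some $k$, which we
may take to be at least $-1$. Put $n\defeq k+2$. Since $A_n$ embeds in $Z$, the
map $f^*:(B\to A_n)\to(A\to A_n)$ is also $k$-truncated, so its $n$-fold
diagonal is an equivalence. By the universal property of pushouts, this
diagonal is $(\nabla^nf)^*:(B\to A_n)\to(A_n\to A_n)$. A preimage of the
identity is a retraction of $\nabla^nf$. Every codiagonal has a section, so
$\nabla^nf$ is an equivalence.
\end{proof}

\subsection{The Blakers--Massey theorem}

\begin{lemma}\label{lem:join}
An acyclic join $A*B$ is contractible in each of these cases:
\begin{enumerate}
\item $A$ and $B$ are inhabited;
\item $A$ is an H-space, for instance a loop space;
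\item $A$ and $B$ are identity types.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) we may choose base points, and then \ref{F4} and
Theorem~\ref{thm:susp} apply.

For (ii), put $J\defeq A*B$ and $P\defeq\Trunc B_{-1}$. By (i), $P$ implies
that $J$ is contractible. So $J\times P\to P$ is an equivalence, and hence so
is its pushout $J\to J*P$. Likewise $B\times P\to B$ is an equivalence, and
hence so is $P\to B*P$. By associativity of the join,
\[
  J\simeq J*P\simeq A*(B*P)\simeq A*P.
\]
Now $-*P$ is a modality, the closed modality of $P$, and modalities preserve
finite products~\cite[Sec.~1]{RSS}. So $A*P$ is an H-space, and we conclude by
Lemma~\ref{lem:H}.

In case (iii) the join is inhabited, so merely one of $A$ and $B$ has an
element. That type is then equivalent to a loop space, and (ii) applies.
\end{proof}

\begin{theorem}[Blakers--Massey for acyclic maps]\label{thm:bm}
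Let $f:A\to B$ and $g:A\to C$. If the relative pushout product
$\Delta f\mathbin{\square_A}\Delta g$ of their diagonals is acyclic, then it is
an equivalence, and the pushout square of $f$ and $g$ is a pullback.
\end{theorem}
\begin{proof}
We argue as in \cite[Thm.~4.12]{BJR}. Each fiber of
$\Delta f\mathbin{\square_A}\Delta g$ is the join of an identity type in a
fiber of $f$ with one in a fiber of $g$. It is contractible by
Lemma~\ref{lem:join}(iii). The generalized Blakers--Massey theorem~\cite{ABFJ}
says that if $\Delta f\mathbin{\square_A}\Delta g$ lies in the left class of a
modality, then so does the gap map of the pushout square. Apply it to the
modality whose left class consists of the equivalences.
\end{proof}

\section{The plus principle}\label{sec:pp}

We have now proved statements 4.7, 4.8, 4.10, 4.11 and 4.12 of \cite{BJR}
without PP. The other five statements that assume it cannot be improved in
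this way. Recall that a group is \emph{perfect} if every element is merely a
product of commutators, and that a type is \emph{hypoabelian} if all perfect
subgroups of its fundamental groups are trivial. A map is hypoabelian if its
fibers are.

\begin{proposition}\label{prop:equiv}
Each of the following is equivalent to PP.
\begin{enumerate}
\item An acyclic map whose $1$-truncation is an equivalence is an equivalence.
\item A map $g:A\to Z$ extends along an acyclic map $f:A\to B$ whenever
  $\ker\pi_1(f,a)\subseteq\ker\pi_1(g,a)$ for all $a:A$.
\item For $A$ pointed and connected, the acyclic maps out of $A$ with a given
  perfect normal subgroup as kernel on $\pi_1$ form a proposition.
\item Hypoabelian types are $A$-null for every acyclic $A$.
\item Acyclic maps are left orthogonal to hypoabelian maps.
\end{enumerate}
\end{proposition}
\begin{proof}
They follow from PP by \cite[4.4--4.6, 5.2, 5.3]{BJR}. Conversely, let $A$ be
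simply connected and acyclic, and choose a base point. By (i), the map
$A\to\One$ is an equivalence. By (ii), $\id_A$ extends along it. By (iii), it
can be identified with $\id_A$, since both have trivial kernel. Finally, (v)
implies (iv), and (iv) makes $A$ an $A$-null type, so that $\id_A$ is constant.
In each case $A$ is contractible.
\end{proof}

\subsection{A family of simply connected acyclic types}

\begin{lemma}\label{lem:telescope}
Let $f_k:X_k\ptdto X_{k+1}$ be a sequence of pointed maps. Suppose that for
every pointed $Y$, every $k$ and every $h:X_{k+1}\ptdto\Omega Y$ we have an
identification of $h\circ f_k$ with the constant pointed map. Then
$X\defeq\colim_kX_k$ is acyclic.
\end{lemma}
\begin{proof}
The type $(\Sigma X\ptdto Y)\simeq(X\ptdto\Omega Y)$ is equivalent to
\[
  \sum_{h:\prod_k(X_k\ptdto\Omega Y)}\ \prod_k\,(h_{k+1}\circ f_k=h_k).
\]
By hypothesis we may replace each $h_{k+1}\circ f_k$ by the constant map. The
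result is a product of singletons, hence contractible. Taking $Y=\Sigma X$
shows that the identity of $\Sigma X$ is constant.
\end{proof}

Let $W_k$ be the wedge of $2^k$ copies of $S^3=\Sigma S^2$. For $i<2^k$ let
$g_i:S^2\ptdto\Omega W_k$ be adjoint to the $i$th inclusion. Then
$h\mapsto(\Omega h\circ g_i)_i$ is an equivalence
\begin{equation}\label{eq:wedge}
  (W_k\ptdto Y)\simeq\prod_{i<2^k}(S^2\ptdto\Omega Y).
\end{equation}

\begin{definition}\label{def:X}
Given $x:\N\to S^2$, let $f_k:W_k\ptdto W_{k+1}$ correspond under
\eqref{eq:wedge} to the maps
\[
  s\longmapsto[\,g_i(s),\,g_{i+2^k}(x_{i+2^k})\,]\qquad(i<2^k),
\]
which are pointed because $[\refl,q]=\refl$. Let $X(x)$ be the colimit of the
$f_k$.
\end{definition}

\begin{proposition}\label{prop:X}
For every $x:\N\to S^2$, the type $X(x)$ is simply connected and acyclic.
\end{proposition}
\begin{proof}
It is a sequential colimit of simply connected types, hence simply connected.
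Let $h:W_{k+1}\ptdto\Omega Y$. Under \eqref{eq:wedge}, the $i$th component of
$h\circ f_k$ sends $s$ to a commutator in $\Omega^2Y$. By Eckmann--Hilton
\cite[Thm.~2.1.6]{HoTT}, its underlying function is equal to the constant
function at $\refl$. The forgetful map
$(S^2\ptdto\Omega^2Y)\to(S^2\to\Omega^2Y)$ has the retraction
$\psi\mapsto\psi(\pt)^{-1}\cdot\psi(-)$, so the component is also constant as a
pointed map. Now apply Lemma~\ref{lem:telescope}.
\end{proof}

To follow a loop through the sequence, we need notation for iterated
commutators. Given loops or group elements $a=(a_i)_{i<2^k}$, define
\begin{equation}\label{eq:comm}
  a_{k,i}\defeq a_i,\qquad
  a_{n,i}\defeq[a_{n+1,i},\,a_{n+1,i+2^n}]\quad(n<k,\ i<2^n),
\end{equation}
and put $C_k(a)\defeq a_{0,0}$. The word $a_{n,i}$ involves exactly the $a_j$
with $j\equiv i\pmod{2^n}$. For $d:\N$ put
\[
  c_k^d\defeq C_k\bigl((g_i(x_{d+i}))_{i<2^k}\bigr):\Omega W_k.
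\]
The map $\Omega f_k$ preserves commutators and sends $g_i(x_i)$ to
$[g_i(x_i),g_{i+2^k}(x_{i+2^k})]$. Therefore
\begin{equation}\label{eq:step}
  \Omega f_k(c_k^0)=c_{k+1}^0.
\end{equation}

\section{Independence of the plus principle}\label{sec:models}

In this section we reason externally, and $\cS$ is the $\infty$-category of
spaces. We begin with a calculation in ordinary homotopy theory.

\begin{lemma}\label{lem:magnus}
Let $B=(S^2)^{2^k}$, and let $\gamma_i:B\to\Omega W_k$ be the $i$th projection
followed by $g_i$. Then $C_k(\gamma)\ne1$ in the group
$\pi_0\Map(B,\Omega W_k)$.
\end{lemma}
\begin{proof}
We use integer coefficients. By the Bott--Samelson theorem~\cite{BS}, the
Pontryagin ring $H_*(\Omega W_k)$ is the free associative ring
$\Z\langle y\rangle$ on the classes $y_i=(g_i)_*[S^2]$. The ring $H^*(B)$ is
$\Z[u_i:i<2^k]/(u_i^2)$. All degrees are even, so no signs occur. A map
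$\varphi:B\to\Omega W_k$ induces an element
\[
  M(\varphi)\in\Hom(H_*B,H_*\Omega W_k)\cong H^*(B)\otimes\Z\langle y\rangle.
\]
The product of two such maps is formed using the diagonal of $B$ and the
multiplication of $\Omega W_k$. So by the K\"unneth theorem, $M$ is a
homomorphism to the group of units of this ring. We have
$M(\gamma_i)=1+u_iy_i$.

For a set $I$ of indices put $u_I=\prod_{i\in I}u_i$. Let $I,J$ be disjoint
and nonempty. Let $p,q\in\Z\langle y\rangle$ be nonzero and homogeneous of
positive degree, in the variables indexed by $I$ and $J$ respectively. Since
$u_I^2=u_J^2=0$,
\[
  [1+u_Ip,\,1+u_Jq]=(1+u_Ip)(1+u_Jq)(1-u_Ip)(1-u_Jq)=1+u_{I\cup J}(pq-qp).
\]
Here $pq-qp\ne0$, because $pq\neq0$ and its monomials begin with a variable
indexed by $I$, while those of $qp$ do not. Induction along \eqref{eq:comm}
gives $M(C_k(\gamma))=1+u_0\cdots u_{2^k-1}\,r$ with $r\ne0$, and this is
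not~$1$.
\end{proof}

\subsection{A generic sequence of points}

For $n\le m$ put $B_{n,m}=\prod_{n\le i<m}S^2$ and $B_m=B_{0,m}$. The
projection $p:B_{m+1}\to B_m$ induces a geometric morphism with direct image
\[
  p_*:\Fun(B_{m+1},\cS)\to\Fun(B_m,\cS),\qquad (p_*F)(b)=\lim_{s\in S^2}F(b,s).
\]
Let $\cE$ be the limit of this tower of $\infty$-topoi. By
\cite[Thm.~6.3.3.1]{HTT}, it is computed as the limit of $\infty$-categories
along the direct images. So an object of $\cE$ is a sequence of functors
$F_m:B_m\to\cS$ with equivalences $F_m\simeq p_*F_{m+1}$.

Put $\Gamma_n(F)=F_n(\pt)$. This functor is represented by the inverse image
$U_n\in\cE$ of the object $\One\to B_n$ of $\cS_{/B_n}\simeq\Fun(B_n,\cS)$. In
particular, $\Gamma_0$ is the global sections functor.

\begin{lemma}\label{lem:E}
The functors $\Gamma_n$ are jointly conservative and preserve filtered
colimits. For the constant object $\underline K$ on a space $K$ we have,
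naturally in $K$ and $n$,
\begin{equation}\label{eq:constant}
  \Gamma_n(\underline K)\simeq\colim_{m\ge n}\Map(B_{n,m},K).
\end{equation}
\end{lemma}
\begin{proof}
Joint conservativity holds because each $B_n$ is connected. Since $S^2$ is a
finite complex, $p_*$ preserves filtered colimits, and so filtered colimits in
$\cE$ are computed levelwise.

For the last claim, consider sequences with arbitrary maps
$F_m\to p_*F_{m+1}$. As $p_*$ preserves sequential colimits, their reflection
into $\cE$ is given by the usual formula for turning a prespectrum into a
spectrum, with $p_*$ in place of $\Omega$. Its $n$th term is
$\colim_m(p_*)^{m-n}F_m$. Apply this to the sequence of constant functors with
value $K$, connected by the unit maps. A map from this sequence to $F$ is the
same as a map $K\to F_0$, so its reflection is $\underline K$. Evaluating at
the base point of $B_n$ gives \eqref{eq:constant}.
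\end{proof}

By \eqref{eq:constant}, the projection $B_{i+1}\to S^2$ to the factor with
index $i$ defines a global element $x_i$ of $\underline{S^2}$. The natural
numbers object is a countable coproduct of copies of $\One$, so these form a
sequence $x:\N\to S^2$ in $\cE$. We call it the \emph{generic sequence}. The
functor $K\mapsto\underline K$ preserves colimits, finite limits and
truncations. Thus the interpretations of $W_k$, its truncations, their loop
spaces and the maps $g_i$ are all constant, and we omit the underlines.

\begin{lemma}\label{lem:survive}
For the generic sequence and $n\le d$, the class of $c_k^d$ in
$\pi_0\Gamma_n(\Omega W_k)$ is nontrivial. So is its image in
$\pi_0\Gamma_n(\Omega\Trunc{W_k}_N)$ for $N>2^{k+1}$.
\end{lemma}
\begin{proof}
For $m\ge d+2^k$, the class is represented in \eqref{eq:constant} by the
projection $B_{n,m}\to B_{d,d+2^k}$ followed by $C_k(\gamma)$. The projection
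has a section, so by Lemma~\ref{lem:magnus} none of these representatives is
null. For the second claim, $B_{d,d+2^k}$ has dimension $2^{k+1}\le N-1$.
Homotopy classes of maps from it to $\Omega W_k$ and to
$\Omega\Trunc{W_k}_N\simeq\Trunc{\Omega W_k}_{N-1}$ therefore agree, and the
same argument applies.
\end{proof}

\begin{theorem}\label{thm:counter}
For the generic sequence $x$, the object $X(x)$ of the $\infty$-topos $\cE$ is
simply connected and acyclic, but not contractible.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:X} gives the first two properties. In an $\infty$-topos,
$\Omega$ commutes with filtered colimits. So Lemma~\ref{lem:E} gives
\[
  \pi_0\Gamma_0(\Omega X(x))\cong\colim_k\pi_0\Gamma_0(\Omega W_k).
\]
By \eqref{eq:step}, the image of $c_0^0$ in the $k$th group is $c_k^0$. This is
nontrivial for every $k$ by Lemma~\ref{lem:survive}, so the colimit is a
nontrivial group.
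\end{proof}

\begin{remark}
The same proof works in sheaves on the compact metrizable space $T=(S^2)^\N$.
There, global sections preserve filtered colimits
\cite[Rem.~7.3.1.5, Cor.~7.3.4.11]{HTT}, the components of the global sections
of $\underline K$ are the homotopy classes of maps $T\to K$
\cite[Thm.~7.1.0.1]{HTT}, and every $B_m$ is a retract of $T$.
\end{remark}

\subsection{Adding choice}

The example relies on a failure of countable choice, so one might hope to
recover PP from a choice axiom. We rule this out by passing to the universal
example.

\begin{theorem}[Independence]\label{thm:indep}
There is a nontrivial $\infty$-topos in which AC$_\infty$, DC and the negation
of PP hold. Hence PP is independent of HoTT with AC$_\infty$, DC, excluded
middle and propositional resizing.
\end{theorem}
\begin{proof}
Let $\cP$ be the $\infty$-topos of functors from finite pointed spaces to
$\cS$, and let $G\in\cP$ be the forgetful functor. Recall that $\cP$ classifies
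pointed objects: evaluation at $G$ identifies left exact cocontinuous functors
from $\cP$ to an $\infty$-topos with its pointed objects
(see~\cite{ABFJ3}). Let $L:\cP\to\cA$ be the left exact localization
generated by $\Sigma G\to\One$ and $\Trunc G_1\to\One$. Then $LG$ is simply
connected and acyclic. The functor $\cP\to\cE$ classifying $X(x)$ factors
through $L$, so $LG$ is not terminal by Theorem~\ref{thm:counter}.

The one-point space is initial among pointed spaces, so the global sections
functor of $\cP$ is evaluation at that space. It is left exact and
cocontinuous and sends $G$ to $\One$, so it also factors through $L$. It
follows that the global sections functor $\Gamma:\cA\to\cS$ preserves colimits
as well as limits, and that $\Gamma(LG)\simeq\One$.

We claim that for all $Y\in\cA$ the counit induces an isomorphism
\begin{equation}\label{eq:pi0}
  \underline{\pi_0\Gamma Y}\cong\Trunc Y_0.
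\end{equation}
Both sides are cocontinuous functors to the $0$-truncated objects, so it
suffices to check this on the images of representables. These are finite
limits of copies of $LG$ and $\One$. They have contractible global sections,
and they are infinitely connected because $LG$ is, by \ref{F3}. This proves the
claim.

Consequently a map in $\cA$ is surjective if and only if it is surjective on
$\pi_0\Gamma$. In particular a subobject containing all global elements is the
whole object, so a universally quantified proposition can be checked on global
elements. For AC$_\infty$, a $0$-truncated object is a coproduct of copies of
$\One$ by \eqref{eq:pi0}, and each copy lifts along any surjection. For DC, the
functor $\Gamma$ preserves limits, it preserves and reflects surjections, and
DC holds in $\cS$. Finally, $\One$ has only two subobjects by \eqref{eq:pi0},
so the proposition that $LG$ is contractible is false in $\cA$.

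For the other half of independence, PP and all the listed axioms hold
in~$\cS$.
\end{proof}

\section{The acyclic modality and hypoabelian types}\label{sec:modality}

We return to type theory and fix a universe $\cU$.

\begin{definition}
A type in $\cU$ is \emph{plus-local} if it is $A$-null for all acyclic
$A:\cU$. The \emph{acyclic modality}, if it exists, is the modality on $\cU$
whose modal types are the plus-local types.
\end{definition}

To justify the name, recall that a type $A$ is connected for a modality
exactly when all modal types are $A$-null~\cite[Sec.~1]{RSS}. Acyclic types
have this property by definition. Conversely, identity types are plus-local by
\ref{F2}, so a type with this property is acyclic, again by \ref{F2}. The left
class of the acyclic modality thus consists of the epimorphisms.

\subsection{Constructing the modality}

The first construction is the familiar one for an epireflection in a
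co-well-powered category.

\begin{theorem}[PP, propositional resizing]\label{thm:resizing}
The acyclic modality exists.
\end{theorem}
\begin{proof}
Given $X:\cU$, let $Q$ be the type of acyclic maps $f_q:X\to Y_q$ with
$Y_q:\cU$. Between two elements of $Q$ there is at most one map under $X$, so
$Q$ is a set. If two elements have the same kernel on every $\pi_1(X,x)$, then
Proposition~\ref{prop:equiv}(ii) gives maps under $X$ in both directions, and
these are mutually inverse by uniqueness. So $Q$ embeds in the set of families
of subsets of the groups $\pi_1(X,x)$. By resizing we may regard $Q$ as a type
in $\cU$.

Let $X^+$ be the pushout of $X\leftarrow Q\times X\to\sum_{q:Q}Y_q$, with
inclusion $\eta:X\to X^+$. An extension of a map along $\eta$ is a family of
extensions along all the $f_q$. So $\eta$ is an epimorphism, and it extends
along every $f_q$.

We show that $X^+$ is plus-local. Let $A$ be acyclic and $a:A\to X^+$. The
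pushout $e:X^+\to C$ of $A\to\One$ along $a$ is acyclic, so $e\circ\eta$
belongs to $Q$. Hence there is $r:C\to X^+$ with $r\circ e\circ\eta=\eta$, and
then $r\circ e=\id$. Since $e\circ a$ is constant, so is $a$. Thus the
embedding $\const:X^+\to(A\to X^+)$ is surjective, and so is an equivalence.

As $\eta$ has acyclic fibers, for any family $P$ of plus-local types over
$X^+$ restriction along $\eta$ is an equivalence
\[
  \prod_{y:X^+}P(y)\simeq\prod_{y:X^+}(\fib_\eta(y)\to P(y))
  \simeq\prod_{x:X}P(\eta(x)).
\]
This is the universal property required of a modality.
\end{proof}

\begin{theorem}[PP, DC]\label{thm:dc}
The acyclic modality exists, is accessible, and has the hypoabelian types as
its modal types. In particular, the acyclic and the hypoabelian maps form an
orthogonal factorization system.
\end{theorem}
\begin{proof}
A \emph{code} $c$ consists of natural numbers $m_0=1,m_1,m_2,\dots$ and, for
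each $k$ and $i<m_k$, a formal finite product $w_{k,i}$ of commutators of
letters from an alphabet of size $m_{k+1}$. Codes form a small set. The words
$w_{k,i}$ define maps $\bigvee_{m_k}S^1\ptdto\bigvee_{m_{k+1}}S^1$, whose
colimit $V_c$ is acyclic by Eckmann--Hilton and Lemma~\ref{lem:telescope}.

Hypoabelian types are plus-local by Proposition~\ref{prop:equiv}(iv), and
plus-local types are $V_c$-null for all $c$. We show that a type $Z$ that is
$V_c$-null for all $c$ is hypoabelian. The three classes then agree, and
nullification at the family $(V_c)_c$ is the required modality.

Let $P$ be a perfect subgroup of $\pi_1(Z,z)$, and let $A_0$ be the type of
loops at $z$ with class in $P$. More generally, let $A_k$ be the type of the
following data:
\begin{itemize}
\item numbers $m_0=1,\dots,m_k$ and words $w_{j,i}$ as above for $j<k$;
\item loops $\ell_{j,i}$ with class in $P$, for $j\le k$ and $i<m_j$;
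\item identifications
  $\ell_{j,i}=w_{j,i}(\ell_{j+1,0},\ell_{j+1,1},\dots)$ for $j<k$ and $i<m_j$.
\end{itemize}
The projections $A_{k+1}\to A_k$ are surjective, since $P$ is perfect and only
finitely many choices are needed. By DC, for each $\ell:A_0$ there merely exist
a code $c$ and a pointed map $V_c\ptdto(Z,z)$ sending the first circle to
$\ell$. As $Z$ is $V_c$-null, the type of such pointed maps is contractible.
So the class of $\ell$ is trivial, and therefore $P$ is trivial.
\end{proof}

\subsection{A perfect subgroup that cannot be killed}

Proposition~\ref{prop:equiv} and Theorem~\ref{thm:indep} show that hypoabelian
types need not be plus-local. The opposite inclusion can fail too, even under
Whitehead's principle. Put
\[
  Z_k\defeq\Trunc{W_k}_{2^{k+1}+1},\qquad Z\defeq\prod_{k:\N}Z_k.
\]
Each $Z_k$ is plus-local by \ref{F5}, and hence so is $Z$. We use the same
names for loops in $W_k$ and their images in $Z_k$.

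\begin{lemma}\label{lem:perfect}
For every $x:\N\to S^2$, the class of the loop $h\defeq(c_k^{2^k})_{k:\N}$ lies
in a perfect subgroup of $\pi_1(Z)$.
\end{lemma}
\begin{proof}
For $n:\N$ and $i<2^n$ define $h_{n,i}:\prod_k\Omega Z_k$ as follows. If
$k\ge n$, its $k$th component is the word $a_{n,i}$ of \eqref{eq:comm} formed
from the loops $a_j=g_j(x_{2^k+j})$, $j<2^k$. If $k<n$, it is $\refl$. Then
$h_{0,0}=h$. The loops
\[
  h_{n,i}\qquad\text{and}\qquad[h_{n+1,i},\,h_{n+1,i+2^n}]
\]
are identified by construction in all components $k\ne n$. In the one
remaining component they are merely equal, because $Z_n$ is simply connected.
So they have the same class in $\pi_1(Z)$. In the subgroup generated by the
classes of the $h_{n,i}$, every generator is thus a commutator, and this
subgroup is perfect.
\end{proof}

\begin{theorem}\label{thm:hypo}
In the hypercompletion $\widehat\cE$ of $\cE$, the principles WP and AC hold,
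but the plus-local type $Z$ is not hypoabelian. Moreover, there is no acyclic
map from $Z$ to a hypoabelian type.
\end{theorem}
\begin{proof}
Take the generic sequence, and consider first the object $(h=\refl)$ of $\cE$.
A point of $\Gamma_n(h=\refl)$ would make $c_k^{2^k}$ trivial in
$\pi_0\Gamma_n(\Omega Z_k)$ for every $k$. For $2^k\ge n$ this contradicts
Lemma~\ref{lem:survive}. So $(h=\refl)$ is initial by Lemma~\ref{lem:E}.

The objects $Z_k$ are truncated, hence hypercomplete, and $\widehat\cE$ is
closed under limits in $\cE$. So $Z$, $h$ and $(h=\refl)$ have the same
interpretation in $\widehat\cE$. By Lemma~\ref{lem:perfect}, $Z$ is not
hypoabelian there. Since $Z$ is plus-local, $\id_Z$ extends along any acyclic
map out of $Z$. Such a map is therefore injective on $\pi_1$, and its codomain
is not hypoabelian either.

WP holds in every hypercomplete $\infty$-topos. For AC, the $0$-truncated
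objects of $\Fun(B_m,\cS)$ form the category of sets, since $B_m$ is simply
connected, and $p_*$ acts on them as the identity. So the $0$-truncated objects
of $\cE$ form the category of sets. The same is true of $\cE_{/U_n}$, which is
the limit of the $\infty$-topoi $\Fun(B_{n,m},\cS)$. Hypercompletion does not
change these categories. Hence surjections between sets split over the image
of each $U_n$. These images generate $\widehat\cE$, so AC holds.
\end{proof}

\begin{corollary}\label{cor:sharp}
The statement that the acyclic and the hypoabelian maps form an orthogonal
factorization system is equivalent to PP in the presence of DC. It is provable
neither from DC and AC$_\infty$, nor from WP and AC.
\end{corollary}
\begin{proof}
The equivalence follows from Theorem~\ref{thm:dc} and
Proposition~\ref{prop:equiv}(v), so the statement fails in the model of
Theorem~\ref{thm:indep}. It fails in $\widehat\cE$ because $Z\to\One$ has no
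such factorization, by Theorem~\ref{thm:hypo}.
\end{proof}

\section{Concluding remarks}

The classical description of the plus construction has two parts: the perfect
subgroups of $\pi_1$ can be killed by an acyclic map, and after that no
further acyclic quotient is possible. We have seen that in a higher topos the
first part can fail despite Whitehead's principle, and the second despite
choice. On the other hand, stabilization under suspension and the
Blakers--Massey theorem need no hypothesis.

Two questions of \cite{BJR} are not settled here. The first is whether the
acyclic modality can be constructed in HoTT with no additional axiom. Our
results show that such a construction cannot characterize the modal types as
the hypoabelian ones. The second is whether a type with trivial suspension
spectrum is acyclic. Theorem~\ref{thm:susp} covers any finite number of
suspensions, but its proof does not pass to the limit.

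\end{document}
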